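\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Incompleteness for elliptic polynomial symbols]{Incomplete eigenfunctions and superexponential resolvent growth for elliptic operators with polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elliptic quadratic differential operator has a complete system of generalized eigenfunctions, and its semiclassical spectral projections are bounded by $e^{C/h}$, whatever the dimension. We show that these properties fail for polynomial symbols of higher degree. In every sufficiently large dimension $n$, we construct a scalar homogeneous polynomial of degree $12$ on $\R^{2n}$, at relative distance $\BigO(1/n)$ from $(x^2+\xi^2)^6$, whose Weyl quantization has an incomplete system of generalized eigenfunctions. The distance is optimal up to a constant. The resolvent and the spectral projections of this operator exceed $\exp(h^{-n/12})$. The same resolvent growth occurs arbitrarily close to a nondegenerate double characteristic.
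\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The general theory of non-selfadjoint elliptic operators weakens as the dimension $n$ grows. The completeness theorems of Keldysh and Agmon type \cite{Ag}, \cite{DuSc} confine the symbol to a sector of opening $\BigO(1/n)$. The general upper bound for a semiclassical resolvent is of the order $\exp(Ch^{-n})$, while the usual quasimodes give only $e^{c/h}$ from below \cite{DSZ}. This gap is the starting point of \cite{HSV}.

For elliptic quadratic operators there is no such weakening. Sj\"ostrand \cite{Sj74} proved that the generalized eigenfunctions are complete in every dimension. Hitrik, Sj\"ostrand, and Viola \cite{HSV} bounded the resolvent by $e^{C/h}$ at a fixed distance from the spectrum, and by $\exp(Ch^{-1}\log(1/h))$ at distance $h^L$. Viola \cite{Vi} treated partially elliptic operators and obtained exponential bounds and growth rates for the spectral projections, extending work of Davies and Kuijlaars \cite{DaKu}. Complex anharmonic oscillators on the line likewise have complete eigenfunctions and exponentially growing projections \cite{He}. For Schr\"odinger operators in higher dimensions, see \cite{AlHe}.

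It is natural to ask whether this picture holds for all elliptic polynomial symbols. These are the local models at characteristics of higher multiplicity. They are also very rigid, since they depend on finitely many parameters and act by band matrices on Hermite functions. We show that the answer is negative for completeness, for the resolvent, and for the spectral projections.

Elliptic operators on closed manifolds with empty spectrum or incomplete root functions were found by Seeley \cite{Se} and by Agranovich and Markus \cite{AgMa}; see also \cite{Sj10}. The basic example there has principal part $e^{ix}D_x$, whose symbol covers the whole plane. Our symbols take their values in an arbitrarily thin sector.

\subsection{Background on elliptic polynomial symbols}

Write $X=(x,\xi)\in\R^{2n}$. Let $p$ be a complex homogeneous polynomial of degree $2r$ with $\Re p(X)\geq c|X|^{2r}$, $c>0$. We use the following standard facts \cite{Sh}. The closure of $p^w(x,D_x)$ from the Schwartz space has compact resolvent, its adjoint is $\bar p^{\,w}(x,D_x)$, and its negative generates an analytic semigroup of compact operators. A dilation gives the unitary equivalence
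\begin{equation}\label{eScale}
p^w(x,hD_x)\simeq h^r p^w(x,D_x).
\end{equation}
We write $\Pi_\lambda$ for the Riesz projection at an eigenvalue $\lambda$, and we set the norm of the resolvent equal to $\infty$ on the spectrum. The generalized eigenfunctions are \emph{complete} if the ranges of the $\Pi_\lambda$ span a dense subspace.

The resolvent belongs to the Schatten classes of order greater than $n/r$. The classical Phragm\'en-Lindel\"of argument \cite[Section XI.9]{DuSc} therefore gives completeness when
\begin{equation}\label{eKeldysh}
\sup_{X\neq0}|\arg p(X)|<\frac{\pi r}{2n}.
\end{equation}

\subsection{Statement of results}

Our main result concerns completeness.

\begin{theorem}\label{tIncomplete}
There are constants $C_0>0$ and $n_0>2C_0$ with the following property. For every $n\geq n_0$ there is a homogeneous polynomial $p:\R^{2n}\to\C$ of degree $12$ satisfying
\begin{equation}\label{eClose}
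\big|p(X)-|X|^{12}\big|\leq \frac{C_0}{n}|X|^{12}
\end{equation}
for which the closed span of the generalized eigenfunctions of $p^w(x,D_x)$ has infinite codimension in $L^2(\R^n)$. Every $\varphi$ orthogonal to this span satisfies
\[
\|\exp(-t\bar p^{\,w}(x,D_x))\varphi\|=\BigO_L(e^{-Lt}),\quad t\to+\infty,
\]
for every $L>0$.
\end{theorem}

By (\ref{eKeldysh}), the theorem becomes false if $C_0$ is replaced by $9$. The order $1/n$ in (\ref{eClose}) is thus the right one.

For the same operator, the resolvent and the spectral projections are far larger than in the quadratic case.

\begin{theorem}\label{tGrowth}
The polynomial $p$ in Theorem \ref{tIncomplete} can be chosen so that, in addition, the following hold for all sufficiently small $h>0$.
\begin{enumerate}
\item Uniformly for $z$ in any given compact subset of $\{z\neq0:|\arg z|\leq 1/n\}$,
\[
\|(p^w(x,hD_x)-z)^{-1}\|\geq\exp(h^{-n/12}).
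\]
\item There is an eigenvalue $\lambda$ of $p^w(x,hD_x)$ with $|\lambda|\leq1$ and $\|\Pi_\lambda\|\geq\exp(h^{-n/12})$.
\end{enumerate}
\end{theorem}

A bounded set contains $\BigO(h^{-n})$ eigenvalues, so most of the points $z$ in (1) are at distance at least $h^n$ from the spectrum. Hence the power of $1/h$ in the general resolvent bound must grow linearly with $n$, even for polynomial symbols of a fixed degree.

Finally, the bounds of \cite{HSV} do not pass from a quadratic model to an operator with double characteristics in any fixed neighborhood of the critical value. This is so even when the model is the harmonic oscillator.

\begin{theorem}\label{tDouble}
With the same $p$, every $z_0>0$ has a complex neighborhood on which, for all sufficiently small $h>0$,
\[
\big\|\big(x^2+(hD_x)^2+p^w(x,hD_x)-z\big)^{-1}\big\|\geq\exp(h^{-n/12}).
\]
\end{theorem}

\begin{remark}
We have not estimated $n_0$ or optimized the exponent $n/12$. The construction does not decide what happens in degrees $4,6,8,10$, or for Schr\"odinger operators with elliptic polynomial potentials.
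\end{remark}

\subsection{Plan of the paper}

We use $d\approx n/12$ pairs of oscillators as the digits of a counter. This produces a chain of about $h^{-d-1}$ coupled states at bounded energy. The couplings must be of lower order along the chain, so one expects each link to lose a power of $h$. The main point is to choose a scalar elliptic principal part for which each link instead \emph{gains} a factor $e^{c/h}$, for an open set of spectral parameters.

Section \ref{sGain} obtains this gain from a quadratic polynomial in a truncated Jacobi operator. Section \ref{sSymbol} builds the counter and the symbol. In Section \ref{sQuasi} we construct holomorphic quasimodes of accuracy $\exp(-ch^{-d-2})$ and prove Theorems \ref{tGrowth} and \ref{tDouble}. In Section \ref{sGlue} we glue these quasimodes into a vector whose resolvent is entire, which proves Theorem \ref{tIncomplete}.

Several ingredients are borrowed. The counter is the reflected Gray code \cite[Section 7.2.1.1]{Kn}, written with Schwinger's oscillator representation and a control register in the manner of Feynman \cite{Fe}. Exponentially large inverses of slowly varying bidiagonal matrices are familiar from the study of pseudospectra \cite{TrEm}. Lemma \ref{lCone} is an invariant cone argument, related to the avalanche principle of \cite{GoSc}. The contour integrals of Section \ref{sGlue} adapt the classical construction of an entire function which is bounded outside a half-strip \cite[Part III, Problems 158--160]{PoSz}.

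\section{An exponential gain for truncated Jacobi operators}\label{sGain}

This section is finite-dimensional. We consider a product of two resolvents and a unipotent matrix, and we show that it is close to an operator of rank one with an exponentially large trace. Throughout, $\nu\geq2$ is an integer, and all constants are absolute.

\subsection{The operators and their eigenvectors}

Let $V_\nu=\C[y]/(y^{\nu+1})$, and define $w\in V_\nu$ by
\[
(1-w)(1-y)=1.
\]
Then $1,w,\dots,w^\nu$ is a basis of $V_\nu$. Let $W$ be multiplication by $1-w$, and put $\mathsf k=w\partial_w=y(1-y)\partial_y$. For $b\in\C\setminus\R$, the operator
\[
Q_b=y\partial_y(y\partial_y+b)-\partial_y(y\partial_y-\nu-1)
\]
is well defined on $V_\nu$. Using $\partial_y=-(1-w)^2\partial_w$, we find
\begin{align}
Q_by^j&=j(j+b)y^j-j(j-\nu-1)y^{j-1},\label{eQy}\\
Q_bw^k&=k(k-\nu-1)(w^{k-1}-w^k)+k(k-b-\nu)(w^{k+1}-w^k).\label{eQw}
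\end{align}
By (\ref{eQy}), $Q_b$ has the eigenvalues $k(k+b)$, $0\leq k\leq\nu$, with eigenvectors
\[
G_k^b=\sum_{j=0}^k\frac{(-1)^{k-j}(b)_{k+j}}{(k-j)!\,j!\,(-\nu)_j}\,y^j=\frac{(b)_k}{(-\nu)_k}P_k^{(b+\nu,-\nu-1)}(2y-1).
\]
Here $(b)_j$ is the rising factorial and $P_k^{(\cdot,\cdot)}$ is a Jacobi polynomial. We write $\|\cdot\|_b$ for the $\ell^1$ norm in the basis $(G^b_k)$.

The connection formula for Jacobi polynomials \cite[Theorem 7.1.3]{AAR} is an identity between rational functions of the parameters. In our normalization it reads
\begin{equation}\label{eConnect}
G_k^{b'}=\sum_{j=0}^k(b+2j)\frac{(b')_{k+j}}{(b)_{k+j+1}}\frac{(b'-b)_{k-j}}{(k-j)!}\,G_j^b.
\end{equation}
In particular,
\begin{equation}\label{eDown}
G_k^{b+1}=\frac1b\sum_{j\leq k}(b+2j)G_j^b.
\end{equation}
With $\alpha_k=(k+b)(k+b+\nu+1)$, we also have
\begin{equation}\label{eChristoffel}
b(b+2k+1)(1-y)G_k^{b+1}=\alpha_kG_k^b+(k+1)(\nu-k)G_{k+1}^b,
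\end{equation}
where the last term is absent for $k=\nu$. Indeed, on comparing coefficients of $y^j$, this reduces to
\[
(b+2k+1)\big((k+1)(b+k)-j(b+\nu)\big)=\alpha_k(k+1-j)-(k+1)(\nu-k)(b+k+j).
\]
Inverting the bidiagonal relation (\ref{eChristoffel}) gives
\begin{equation}\label{eUp}
WG_j^b=\sum_{k\geq j}\frac{b(b+2k+1)}{\alpha_j}\frac{F_k}{F_j}\,G_k^{b+1},\qquad F_k=\frac{k!\,(-\nu)_k}{(b+1)_k(b+\nu+2)_k}.
\end{equation}
The gain will come from following a long upward jump in (\ref{eUp}) by a long downward jump in (\ref{eDown}).

\subsection{Choice of parameters}

We take $b=\beta\nu$ with $\Im\beta>0$, and set
\[
r(t)=\frac{t(t-1)}{(t+\beta)(t+\beta+1)},\qquad\Psi(t)=\int_0^t\log|r(t')|\,dt'.
\]
By Stirling's formula, uniformly for $0\leq k\leq \nu$,
\begin{equation}\label{eStirling}
\log|F_k|=\nu\Psi(k/\nu)+\BigO(\log\nu).
\end{equation}

For $\beta=-1/2$ we have $r(\frac12-t)=1/r(t)$, so $\Psi(\frac12)=0$. Since $r$ then has a pole at $\frac12$, the function $\Psi$ is positive just to the right of that point. As $\Psi$ depends continuously on $\beta$, we may fix $\beta$ near $-1/2$ with $\Im\beta>0$ and $\max_{[0,1]}\Psi>0$.

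The polynomial $|t+\beta|^2|t+\beta+1|^2-t^2(1-t)^2$ has degree at most three. It is positive at $0$ and $1$ and negative somewhere in between. It therefore has exactly two zeros $t_1<t_2$ in $(0,1)$, both simple. Thus $\Psi$ decreases on $[0,t_1]$, increases on $[t_1,t_2]$, and decreases on $[t_2,1]$, with
\[
\Psi(t_1)<0<\Psi(t_2),\qquad\Psi''(t_1)>0>\Psi''(t_2).
\]
Moreover $r(t_1),r(t_2)\neq1$, because the only solution of $r(t)=1$ is $-\beta/2$. Put
\[
\gamma=\Psi(t_2)-\Psi(t_1),\qquad\theta=\Psi(t_2)/20<\gamma/20.
\]
The maximum of $\Psi(t')-\Psi(t)$ over $0\leq t\leq t'\leq1$ is $\gamma$, and it is attained only at $(t_1,t_2)$.

Let $\lambda_i=t_i(t_i+\beta)$ and $f(\lambda)=c_*(\lambda-\lambda_1)(\lambda-\lambda_2)$, where $|c_*|=1$. Then
\[
\phi(t):=f(t(t+\beta))=c_*(t-t_1)(t-t_2)(t+t_1+\beta)(t+t_2+\beta).
\]
On $[0,1]$, the argument of the product of the last two factors is monotone and varies by less than $2\pi$. So $\phi([0,1])$ lies in three closed sectors of total opening less than $2\pi$. We fix $c_*$ and $\omega\in(0,1)$ such that
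\begin{equation}\label{eSector}
\phi([0,1])\cap\{\zeta\neq0:|\arg\zeta|\leq2\omega\}=\emptyset.
\end{equation}
Finally, let
\[
B_\nu=f(\nu^{-2}Q_{\beta\nu}),\qquad B'_\nu=f(\nu^{-2}Q_{\beta\nu+1}).
\]
Their eigenvalues are $\phi(k/\nu)$ and $\phi_\nu(k/\nu)$, where $\phi_\nu(t)=f(t(t+\beta+1/\nu))=\phi(t)+\BigO(1/\nu)$. Unless we say otherwise, $V_\nu$ carries the norm $\|\cdot\|_{\beta\nu+1}$.

\subsection{Approximation by an operator of rank one}

Since $r(t_1),r(t_2)\neq1$, the sums which arise from (\ref{eDown}) and (\ref{eUp}) oscillate, and they cancel to exponential accuracy. A nearby pole prevents this cancellation. This is why $\phi$ was made to vanish at both $t_1$ and $t_2$.

\begin{lemma}\label{lSum}
Let $\Phi$ and $g_\nu$ be holomorphic in a fixed neighborhood of $t_*\in\{t_1,t_2\}$. Suppose that $\nu^{-C}\leq|g_\nu|\leq\nu^C$ there, and that
\[
\Re\Phi'(t_*)=0,\qquad0<\Im\Phi'(t_*)<2\pi,\qquad\Re\Phi''(t_*)<0.
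\]
For every small $\tau>0$ there are $c,C'>0$ such that, as $\nu\to\infty$,
\[
\Big|\sum_{|k/\nu-t_*|\leq\tau}\frac{g_\nu(k/\nu)e^{\nu\Phi(k/\nu)}}{\zeta-\phi_\nu(k/\nu)}\Big|\geq\exp\big(\nu(\Re\Phi(t_*)-C'|\zeta|-o(1))\big),
\]
uniformly for $|\zeta|\leq c$ with $\zeta\notin\phi_\nu([0,1])$. The same holds with $\phi$ in place of $\phi_\nu$.
\end{lemma}

\begin{proof}
Integrate
\[
\frac{\nu\, g_\nu(t)e^{\nu\Phi(t)}}{(\zeta-\phi_\nu(t))(e^{2\pi i\nu t}-1)}
\]
over a circle centered on $\R$ which meets $\R$ in $\nu^{-1}(\mathbb Z+\frac12)$ and encloses exactly the nodes of the sum. This circle lies within $\BigO(1/\nu)$ of $\{|t-t_*|=\tau\}$. On it, $|e^{2\pi i\nu t}-1|^{-1}\leq Ce^{-2\pi\nu(\Im t)_-}$, and $|\zeta-\phi_\nu|$ is bounded below if $|\zeta|$ is small. For small $\tau$, Taylor's formula gives, with $c_1>0$,
\[
\Re\Phi(t)-2\pi(\Im t)_-\leq\Re\Phi(t_*)-c_1|\Im t|-c_1(\Re t-t_*)^2.
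\]
The integral is therefore $\BigO(e^{\nu(\Re\Phi(t_*)-c_2)})$, where $c_2>0$ does not depend on $\zeta$.

The nodes contribute the sum in question. There is one further pole, which is simple and non-real and lies at $t_*+\BigO(|\zeta|+1/\nu)$. Its residue has modulus at least $\exp(\nu(\Re\Phi(t_*)-C'|\zeta|-o(1)))$. It dominates the integral when $C'|\zeta|\leq c_2/2$.
\end{proof}

For a vector $\psi$ and a linear functional $\eta$, we write $\psi\otimes\eta$ for the map $u\mapsto\eta(u)\psi$.

\begin{proposition}\label{pGain}
There is a closed disc $\Omega\subset\{\zeta\neq0:|\arg\zeta|<\omega\}$, with center $\zeta_0>0$, such that for large $\nu$ and all $\zeta,\zeta'\in\Omega$,
\[
W(\zeta-B_\nu)^{-1}(\zeta'-B'_\nu)^{-1}=\psi_\nu\otimes\eta+E.
\]
Here $\psi_\nu=c_\nu(1-w)$ with $c_\nu=\nu^{C''}e^{(\gamma-20\theta)\nu}$, the functional $\eta$ is holomorphic in $(\zeta,\zeta')$, and
\[
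\|\eta\|\leq1,\quad\|\psi_\nu\|\leq\nu^Ce^{\gamma\nu},\quad|\eta(\psi_\nu)|\geq e^{(\gamma-\theta/2)\nu},\quad\|E\|\leq\nu^Ce^{(\gamma-20\theta)\nu}.
\]
\end{proposition}

\begin{proof}
Define $\eta^0$ by $\eta^0(G_j^b)=\alpha_0/(\alpha_jF_j)$ for $j\leq t_2\nu$, and $\eta^0(G_j^b)=0$ otherwise. We have $1-w=WG_0^b$. By (\ref{eUp}), the matrix of $W-(1-w)\otimes\eta^0$ from $(G_j^b)$ to $(G_k^{b+1})$ has entries $\BigO(|F_k/F_j|)$, and these vanish unless
\[
t_2\nu<j\leq k\qquad\text{or}\qquad k<j\leq t_2\nu.
\]
In both ranges $\Psi(k/\nu)-\Psi(j/\nu)\leq-\Psi(t_1)=\gamma-20\theta$.

For any disc $\Omega$ as in the statement, (\ref{eSector}) and (\ref{eDown}) show that the product of the two resolvents has norm $\BigO(\nu)$ from $\|\cdot\|_{b+1}$ to $\|\cdot\|_b$. Put
\[
\eta=c_\nu^{-1}\eta^0(\zeta-B_\nu)^{-1}(\zeta'-B_\nu')^{-1},
\]
with $C''$ large. The three upper bounds then follow from (\ref{eStirling}).

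For the lower bound, (\ref{eUp}) and (\ref{eDown}) give
\[
\eta(\psi_\nu)=\sum_{j\leq t_2\nu}\sum_{k\geq j}\frac{b+2j}{\alpha_jF_j\,(\zeta-\phi(j/\nu))}\cdot\frac{(b+2k+1)F_k}{\zeta'-\phi_\nu(k/\nu)}.
\]
Fix a small $\tau>0$. Up to an error $\BigO_\Omega(e^{(\gamma-c_3)\nu})$, with $c_3>0$ independent of $\Omega$, we may restrict to $|j/\nu-t_1|\leq\tau$ and $|k/\nu-t_2|\leq\tau$. The double sum then factors. Now
\[
F_k=(-1)^k\frac{\Gamma(k+1)\Gamma(\nu+1)\Gamma(b+1)\Gamma(b+\nu+2)}{\Gamma(\nu+1-k)\Gamma(k+b+1)\Gamma(k+b+\nu+2)}.
\]
Near each $t_i$, Stirling's formula gives $F_k=g_\nu(k/\nu)e^{\nu\Phi(k/\nu)}$. Here $g_\nu$ is as in Lemma \ref{lSum}, $e^{\Phi'}=r$, and $\Re\Phi=\Psi$ on the real axis. Adding an integer multiple of $2\pi it$ to the phase does not affect this identity. Since $|r(t_i)|=1$ and $r(t_i)\neq1$, the lemma therefore applies to $1/F_j$ at $t_1$ and to $F_k$ at $t_2$.

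The product of the two sums thus has modulus at least $\exp(\nu(\gamma-C'|\zeta|-C'|\zeta'|-o(1)))$. It remains to take $\Omega$ so close to $0$ that $2C'|\zeta|<\min(c_3,\theta/2)$ on $\Omega$.
\end{proof}

\subsection{Lowering the degree}

We also need to pass from $V_\nu$ to $V_{\nu-1}$ without losing the gain. With $b'=\beta\nu+1$, let
\[
S_\nu=(1-1/\nu)^{\mathsf k}\big((1-y)\partial_y-\nu-b'\big):V_\nu\to V_{\nu-1}.
\]

\begin{lemma}\label{lLower}
We have $\|S_\nu\|\leq\nu^C$ and $S_\nu(1-w)=-(1+\beta)\big((\nu-1)(1-w)+1\big)$.
\end{lemma}

\begin{proof}
The identity follows from $(1-y)\partial_y=-(1-w)\partial_w$. Comparing coefficients shows that $(1-y)\partial_y-\nu-b'$ maps $G_k^{b'}\in V_\nu$ to
\[
-\nu^{-1}(\nu-k)(\nu+k+b')G_k^{b'}\in V_{\nu-1},
\]
which is read as $0$ when $k=\nu$.

On $V_{\nu-1}$, (\ref{eDown}) gives $(b'+2k)G_k^{b'}=b'(G_k^{b'+1}-G_{k-1}^{b'+1})$. Combining this with (\ref{eChristoffel}), we see that multiplication by $y$ is tridiagonal in the basis $(G_k^{b'})$. Its entries are $\BigO(1)$, because $\Im b'=\nu\Im\beta$. Hence $[Q_{b'},y]=\BigO(\nu)$ in the norm $\|\cdot\|_{b'}$. By (\ref{eQy}), on $V_{\nu-1}$,
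\[
[Q_{b'},y]=-2\mathsf k+(1+b')y+\nu-1.
\]
So $\mathsf k=\BigO(\nu)$ and $(1-1/\nu)^{\mathsf k}=\BigO(1)$ in this norm. Finally, (\ref{eConnect}) shows that changing the parameter from $b'$ to $\beta(\nu-1)+1$ costs at most a power of $\nu$.
\end{proof}

\section{Construction of the symbol}\label{sSymbol}

Let $d=\lfloor(n-6)/12\rfloor$, and assume $d\geq2$. Note that $d+2>n/12$. We call the coordinates of $\R^n$ \emph{modes}, and we write $a_r=(x_r+\partial_{x_r})/\sqrt2$. We normalize the Hermite functions $|k\rangle$ in each mode so that $a^*|k\rangle=|k+1\rangle$ and $a|k\rangle=k|k-1\rangle$, and we say that $|k\rangle$ has $k$ quanta.

Modes $1$ and $2$ will carry $V_\nu$, and mode $3$ records $\nu$. Modes $4$ and $5$ select $B_\nu$ or $B_\nu'$. Mode $6$ stays in its ground state and serves to make the symbol homogeneous. The counter uses $12d$ further modes. Any remaining modes stay in their ground states.

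\subsection{The counter}

A \emph{configuration} $v=(N,i,\sigma,k)$ consists of
\begin{itemize}
\item a level $N\in\mathbb N_0$ and a position $i\in\{1,\dots,d\}$;
\item a flag $\sigma\in\{1,-1,0,\downarrow\}$, with $\sigma=(-1)^N$ when $i=1$;
\item digits $k_r\in\{0,\dots,2N_r\}$ for $1\leq r\leq d$, where $N_r=N-1$ if $\sigma={\downarrow}$ and $r<i$, and $N_r=N$ otherwise.
\end{itemize}
Its \emph{size} is $\nu(v)=\sum_rN_r$. It is \emph{at rest} if $i=1$. The following steps from $v$ are allowed.
\begin{itemize}
\item \emph{Skip}, if $\sigma=\pm1$ and $i<d$: replace $\sigma$ by $(-1)^{k_i}\sigma$.
\item \emph{Move}, if $\sigma=\pm1$ and $0\leq k_i+\sigma\leq2N$: replace $k_i$ by $k_i+\sigma$, and $\sigma$ by $0$.
\item \emph{Wait}, if $\sigma=0$: change nothing.
\item \emph{Shrink}, if $i=1$ or $\sigma={\downarrow}$: set $\sigma={\downarrow}$, and replace $k_i$ by $k_i-2$ if $N$ is even. The resulting $k_i$ is required to lie in $\{0,\dots,2N-2\}$.
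\end{itemize}
Each step also increases $i$ by one. When $i=d$, we instead set $i=1$, lower $N$ by one if the step was a shrink, and reset $\sigma$ to $(-1)^N$. We write $v\to v'$ for a step. A shrink lowers the size by one, and the other steps preserve it.

A \emph{round} is a sequence of $d$ steps from one configuration at rest to another. A round either shrinks all the digits, or moves a single digit $k_r$ by
\[
\sigma_r=(-1)^{N+k_1+\dots+k_{r-1}}.
\]
A round is determined by its endpoints, and at most $d+1$ rounds end at a given configuration.

\begin{lemma}\label{lGray}
The configurations at rest can be listed as $v_0,v_d,v_{2d},\dots$, with nondecreasing levels, so that every round lowers the index and there is always a round from $v_{j+d}$ to $v_j$.
\end{lemma}

\begin{proof}
At level $N$, put $g_r=k_r$ if $\sigma_r=1$ and $g_r=2N-k_r$ otherwise. The map $k\mapsto g$ is a bijection of $\{0,\dots,2N\}^d$. Moving the digit $r$ raises $g_r$ by one, fixes the earlier entries, and replaces each later entry $g_s$ by $2N-g_s$. Thus the integer with expansion $g_1g_2\dots g_d$ in base $2N+1$ increases. It increases by exactly one if $r$ is the last index with $g_r<2N$.

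For even $N$, this integer is smallest at $k=0$ and largest at $k=(2N,\dots,2N)$. For odd $N$, the reverse holds. So shrinking takes the last configuration of level $N$ to the first one of level $N-1$. We list the configurations by increasing level, and within a level by decreasing value of the integer.
\end{proof}

Inserting the intermediate configurations gives a path $\dots\to v_2\to v_1\to v_0$. The largest index of a configuration at rest of level $N$ is
\begin{equation}\label{eJ}
J(N)=d\sum_{N'=0}^N(2N'+1)^d-d\sim\frac{2^dd}{d+1}N^{d+1}.
\end{equation}
The graph of all steps has no cycles, since a cycle would consist of rounds.

We represent $v$ by a product $|v\rangle$ of Hermite functions. Mode $3$ has $\nu(v)$ quanta. For each digit, two modes have $k_r$ and $2N_r-k_r$ quanta, and two more share a single quantum which indicates the parity of $k_r$. Finally, $8d$ control modes share a single quantum which indicates $(i,N\bmod2,\sigma)$.

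Each step other than a shrink is carried out by a monomial of even degree at most $6$ in the $a_r,a_r^*$. This monomial transfers the control quantum and, where needed, reads or transfers a parity quantum and transfers a digit quantum. A shrink is carried out by a monomial of degree $5$. It transfers the control quantum, removes two quanta from one mode of the digit, and removes one from mode $3$. Finitely many monomials occur, and each annihilates $|v\rangle$ when its step is not allowed. Let $\mathsf M$ and $\mathsf M_\downarrow$ be the sums of the monomials of the two kinds. Then
\[
(\mathsf M+\mathsf M_\downarrow)|v\rangle=\sum_{v\to v'}c_{v'v}|v'\rangle,\qquad1\leq c_{v'v}\leq(1+2\nu(v))^3.
\]

\subsection{Realization of the Jacobi operators}

We embed $V_\nu$ in modes $1$ and $2$ by
\[
w^k\mapsto\frac{\nu^{-k}}{(\nu-k)!}\,|k\rangle|\nu-k\rangle.
\]
Then $\mathsf k=a_1^*a_1$, and $\mathsf n=a_1^*a_1+a_2^*a_2$ acts as $\nu$. Directly from the definition,
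\[
a_1^*a_2\,w^k=\nu w^{k+1},\qquad\nu\, a_2^*a_1\,w^k=k(\nu+1-k)w^{k-1}.
\]
Also, as maps $V_\nu\to V_{\nu-1}$, we have $a_2=(1-1/\nu)^{\mathsf k}$ and $a_1\mathsf n=(1-1/\nu)^{\mathsf k}\partial_w$. Put $\mathsf b=\beta\mathsf n+a_5^*a_5$ and
\begin{align*}
\mathsf Q&=-\mathsf n^2a_2^*a_1-\mathsf n\mathsf k(2\mathsf k-2\mathsf n-\mathsf b-1)+a_1^*a_2\,\mathsf k(\mathsf k-\mathsf b-\mathsf n),\\
\mathsf B&=c_*(\mathsf Q-\lambda_1\mathsf n^3)(\mathsf Q-\lambda_2\mathsf n^3),\\
\mathsf W&=\mathsf n-a_1^*a_2,\qquad\mathsf S=-a_1\mathsf n+a_2(\mathsf k-(1+\beta)\mathsf n-1).
\end{align*}
Then $\mathsf W$ acts as $\nu W$ and $\mathsf S$ acts as $S_\nu$. By (\ref{eQw}), $\mathsf Q$ acts as $\nu Q_{\mathsf b}$. So $\mathsf B$ acts as $\nu^6B_\nu$ or $\nu^6B'_\nu$ according to whether mode $5$ has zero or one quantum.

\subsection{The symbol}

With parameters $\mu_r\in[0,1]$, let
\[
\mathsf C=a_4^*a_5+a_5^*a_4(\mathsf M+\mathsf M_\downarrow\mathsf S)\mathsf W+\sum_{r\geq3,\,r\neq6}\mu_ra_r^*a_r.
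\]
The Weyl symbols of $\mathsf B$ and $\mathsf C$ are even polynomials of degree at most $12$ which do not involve mode $6$. In each, multiply the homogeneous part of degree $12-2j$ by $(x_6^2+\xi_6^2)^j/j!$. This gives homogeneous polynomials $p_B$ and $p_C$ of degree $12$.

The quantization of $(x_6^2+\xi_6^2)^j/j!$ fixes the ground state. Indeed, it commutes with the harmonic oscillator, and the symbol has mean $1$ against the Wigner function $\pi^{-1}e^{-x_6^2-\xi_6^2}$. Hence $p_B^w$ and $p_C^w$ act as $\mathsf B$ and $\mathsf C$ when mode $6$ is in its ground state. We define $p$ and $P$ by
\begin{equation}\label{eSymbol}
\bar p=|X|^{12}+\eps p_B+\delta p_C,\qquad P=\bar p^{\,w}(x,D_x),\qquad\eps=C_1/d.
\end{equation}
The absolute constant $C_1$ will be fixed in Proposition \ref{pQuasi}. We choose $\delta=\delta(n)>0$ so small that $\delta|p_C|\leq\eps|X|^{12}$ for all values of the $\mu_r$. Since $p_B$ does not depend on $n$, the bound (\ref{eClose}) holds. From now on, implicit constants may depend on $n$.

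To each configuration $v$ we attach two copies of $V_{\nu(v)}$,
\[
\mathcal H_v=V_{\nu(v)}\otimes|1\rangle_4|0\rangle_5\otimes|v\rangle,\qquad\mathcal H'_v=V_{\nu(v)}\otimes|0\rangle_4|1\rangle_5\otimes|v\rangle.
\]
These subspaces of $L^2(\R^n)$ are mutually orthogonal. Their sum over all configurations of level at most $N$ is a finite-dimensional $P$-invariant space $\mathcal H_{\leq N}$, on which $P$ is block triangular.

The operator $(|X|^{12})^w$ is a monic polynomial of degree $6$ in $x^2+D_x^2$, and the vectors in $\mathcal H_v$ and $\mathcal H'_v$ have $4\nu+d+2$ quanta, where $\nu=\nu(v)$. The diagonal blocks of $P$ are therefore
\begin{equation}\label{eBlocks}
A_v=\mathcal E_v+\eps\nu^6B_\nu,\quad A'_v=\mathcal E'_v+\eps\nu^6B'_\nu,\qquad\mathcal E_v,\mathcal E'_v=(8\nu)^6+\BigO(1+\nu^5),
\end{equation}
with scalars $\mathcal E_v,\mathcal E'_v$. The finitely many blocks with $\nu\leq1$ may be given any norm.

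Each block is diagonalizable. Different blocks have different occupation numbers in the modes $r\geq3$. By avoiding countably many hyperplanes, we fix the $\mu_r$ so that different blocks have disjoint spectra. Then $P$ is diagonalizable on each $\mathcal H_{\leq N}$.

\begin{remark}\label{rNorms}
The norms $\|\cdot\|_{\beta\nu}$, $\|\cdot\|_{\beta\nu+1}$, and $\|\cdot\|_{L^2}$ on a block are equivalent up to factors $\exp(\BigO(\nu^3))$. Indeed, the changes of basis are triangular, and their entries and the reciprocals of their diagonal entries are bounded by $\exp(\BigO(\nu\log\nu))$. Such factors will be negligible, since $d+2>3$.
\end{remark}

\section{Holomorphic quasimodes and resolvent growth}\label{sQuasi}

We now solve $(z-P)e=\psi$ with a source $\psi$ far along the path. We show that the solution is very large, and that its direction hardly depends on the position of the source.

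\subsection{Reduction to a recursion}

Let $J=J(N)$, let $\psi\in\mathcal H'_{v_J}$, and let $z$ lie outside the spectrum of $P|_{\mathcal H_{\leq N}}$. Write the components of $e=(z-P|_{\mathcal H_{\leq N}})^{-1}\psi$ in $\mathcal H'_v$ and $\mathcal H_v$ as
\begin{equation}\label{eComponents}
e'_v=(z-A'_v)^{-1}u_v,\qquad e_v=\delta(z-A_v)^{-1}e'_v.
\end{equation}
Then $u_{v_J}=\psi$, and $u_{v'}=\sum_{v\to v'}K_{v'v}u_v$ for all other $v'$, where
\begin{equation}\label{eK}
K_{v'v}=\delta^2c_{v'v}\,\nu\,S_{v'v}W(z-A_v)^{-1}(z-A'_v)^{-1},\qquad\nu=\nu(v).
\end{equation}
Here $S_{v'v}$ is $S_\nu$ for a shrink and the identity otherwise.

Put $K_j=K_{v_jv_{j+1}}$. Define $u_j=u_{v_j}$ if $d$ divides $j$, and $u_j=K_ju_{j+1}$ otherwise. Then $u_j=0$ for $j>J$. By Lemma \ref{lGray}, for $j<J$,
\begin{equation}\label{eRec}
u_j=K_ju_{j+1}+\sum_{i\geq j+2d}L_{ji}u_i.
\end{equation}
The sum accounts for the rounds which bypass part of the path. It has at most $d+1$ terms, and each $L_{ji}$ is a product of $d$ operators (\ref{eK}). Conversely, each $u_v$ is a sum of $\BigO(1)$ products of fewer than $d$ such operators applied to terms of $(u_j)$. So $e$ is a linear function of the sequence $(u_j)$, given by a formula which does not depend on $J$.

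\subsection{An invariant cone}

Set
\[
\zeta_v=\frac{z-\mathcal E_v}{\eps\nu(v)^6},\qquad\zeta'_v=\frac{z-\mathcal E'_v}{\eps\nu(v)^6}.
\]
We call an interval of indices $[j_0,J]$ a \emph{window} for $z$ at scale $\nu_*$ if every configuration $v$ with $\nu(v_{j_0})\leq\nu(v)\leq\nu(v_J)$ satisfies
\[
\zeta_v,\zeta'_v\in\Omega,\qquad|\nu(v)-\nu_*|\leq\frac{\theta}{4\gamma}\nu_*.
\]
Assume that $\nu_*$ is large, and put
\[
\Lambda=e^{\gamma\nu_*},\qquad T=e^{\theta\nu_*},\qquad\Gamma=\Lambda T^{-5}.
\]
Note that $\Lambda\geq T^{20}$.

By Lemma \ref{lLower}, $S_\nu\psi_\nu$ is a multiple of $\psi_{\nu-1}$, with a coefficient of size comparable to $\nu$, plus a vector of norm $\BigO(c_\nu)$. So Proposition \ref{pGain} gives, throughout a window,
\begin{equation}\label{eRankOne}
\begin{gathered}
K_j=\psi^{(j)}\otimes\eta_{j+1}+E_j,\\
\|\eta_j\|\leq1,\quad\|\psi^{(j)}\|\leq T\Lambda,\quad|\eta_j(\psi^{(j)})|\geq\Lambda/T,\quad\|E_j\|\leq\Gamma.
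\end{gathered}
\end{equation}
Here $\eta_j$ is the functional of Proposition \ref{pGain} at $(\zeta_{v_j},\zeta'_{v_j})$, and $\psi^{(j)}$ is a multiple of $1-w$ which does not depend on $z$. All the operators (\ref{eK}) with sizes in the window have norm at most $T\Lambda$.

For a sequence $u=(u_j)$ which vanishes for $j>J$, let
\[
Y_j(u)=\max_{i\geq j}\Gamma^{i-j}\|u_i\|,\qquad Z_j(u)=|\eta_j(u_j)|.
\]
We call the index $j$ \emph{good} for $u$ if $Y_j<T^3Z_j$. If $u_J=\psi^{(J)}$, then $J$ is good by (\ref{eRankOne}).

\begin{lemma}\label{lCone}
Suppose that (\ref{eRec}) holds at an index $j\in[j_0,J)$.
\begin{enumerate}
\item If $j+1$ is good, then $j$ is good and $\frac{\Lambda}{2T}Z_{j+1}\leq Z_j\leq2T\Lambda Z_{j+1}$.
\item If $j+1$ is not good, then $Y_j\leq2\Lambda T^{-2}Y_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma^2\geq\Lambda T^{10}$, the sum in (\ref{eRec}) has norm at most
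\begin{equation}\label{eShortcuts}
(d+1)(T\Lambda)^d\,\Gamma^{1-2d}Y_{j+1}\leq\Gamma Y_{j+1}.
\end{equation}
Thus $\|u_j-\eta_{j+1}(u_{j+1})\psi^{(j)}\|\leq2\Gamma Y_{j+1}$. As $Y_j=\max(\|u_j\|,\Gamma Y_{j+1})$, we obtain
\[
\frac\Lambda TZ_{j+1}-2\Gamma Y_{j+1}\leq Z_j\leq Y_j\leq T\Lambda Z_{j+1}+2\Gamma Y_{j+1}.
\]
Statement (2) follows at once. If $j+1$ is good, then $2\Gamma Y_{j+1}\leq2\Lambda T^{-2}Z_{j+1}$. For $T>4$ this gives $Z_j\geq\frac\Lambda{2T}Z_{j+1}$ and $Y_j\leq2T\Lambda Z_{j+1}\leq4T^2Z_j<T^3Z_j$.
\end{proof}

\subsection{Matching quasimodes}

Let
\[
z(s)=(8^6+\eps\zeta_0)\,d^6e^{6s/(d+2)},\qquad U_m=\{s\in\C:|s-m|<10\},
\]
and put $N_m=\lfloor e^{m/(d+2)}\rfloor$, $\nu_m=dN_m$, and $J_m=J(N_m)$. By (\ref{eJ}), there is $A>0$ such that
\[
M_m:=Ae^m\sim\tfrac12\theta\nu_mJ_m,\qquad m\to\infty.
\]
In particular, $M_m$ is comparable to $\nu_m^{d+2}$.

\begin{proposition}\label{pQuasi}
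For each $\chi\in(0,\frac12)$ there are $C_1$ and $d_0$ such that the following holds when $d\geq d_0$. For all large $m$ there are holomorphic functions $e_m:U_m\to\mathcal H_{\leq N_m}$ and $\kappa_m:U_m\cap U_{m+1}\to\C\setminus\{0\}$ with
\begin{align}
\big|\log\|e_m\|\big|&\leq\chi M_m,&\|(P-z(s))e_m\|&\leq e^{-M_m}&&\text{on }U_m,\label{eQuasi}\\
\big|\log|\kappa_m|\big|&\leq\chi M_m,&\|e_{m+1}-\kappa_me_m\|&\leq e^{-M_m}&&\text{on }U_m\cap U_{m+1}.\label{eMatch}
\end{align}
The norms here are those of $L^2(\R^n)$. Moreover, $z(U_m)$ is at distance at least $1$ from the spectrum of $P|_{\mathcal H_{\leq N_m}}$.
\end{proposition}

\begin{proof}
Fix an integer $q\geq2$ with $(4\gamma/\theta)e^{-(q-1)/2}\leq\chi/2$, and let $j_m=J_{m-q}$. We use the scale $\nu_*=\nu_m$. By (\ref{eJ}), for large $m$,
\begin{equation}\label{eSizes}
\Lambda^{2j_{m+1}}\leq e^{\chi M_m/2},\qquad T^{J_m-j_m}\geq e^{(2-\chi/2-o(1))M_m}.
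\end{equation}

\emph{The window.} Let $s\in U_m\cup U_{m+1}$ and $\nu_{m-q}\leq\nu(v)\leq\nu_{m+1}$. For $d$ large, (\ref{eBlocks}) gives, with an absolute constant $C$,
\[
|\zeta_v-\zeta_0|+|\zeta'_v-\zeta_0|\leq\frac{Cq}{\eps d}+o(1),\qquad\Big|\frac{\nu(v)}{\nu_m}-1\Big|\leq\frac{Cq}d+o(1).
\]
Recall that $\eps d=C_1$. Choosing first $C_1$ and then $d_0$ large, we ensure that $[j_m,J_{m+1}]$ is a window for $z(s)$.

\emph{The lower levels.} Let $\nu\leq\nu_{m+1}$. The number $z(s)-(8\nu)^6$ is the sum of a point of $\eps\nu_{m+1}^6\Omega$ and a nonnegative number. It therefore has argument in $(-\omega,\omega)$ and modulus at least $c\nu_m^6$. By (\ref{eSector}) and (\ref{eBlocks}), $z(s)$ is at distance at least $c'\nu_m^6-\BigO(\nu_m^5)\geq1$ from the spectrum of every block of size $\nu$. This proves the last assertion.

It also follows, from (\ref{eDown}), (\ref{eUp}), (\ref{eStirling}), and Lemma \ref{lLower}, that all the operators (\ref{eK}) of size at most $\nu_{m+1}$ have norm at most $T\Lambda$. So (\ref{eShortcuts}) remains valid below the window, and (\ref{eRec}) implies $Y_j\leq\Lambda^2Y_{j+1}$ there. Suppose that $u$ vanishes beyond $J_{m+1}$ and satisfies (\ref{eRec}) for $j<j_m$. By Remark \ref{rNorms}, the corresponding vector $e$ obeys
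\begin{equation}\label{eCrude}
\|e\|_{L^2}\leq e^{o(M_m)}\Lambda^{2j_m}Y_{j_m}(u).
\end{equation}

\emph{The quasimodes.} Solve (\ref{eRec}) with the source $\psi^{(J_m)}$ at the index $J_m$. By Lemma \ref{lCone}, every index in $[j_m,J_m]$ is good. We may therefore divide the solution by the nonvanishing holomorphic function $\eta_{j_m}(u_{j_m})$. Call the resulting sequence $u^m$, and let $e_m$ be the corresponding vector. Then
\begin{equation}\label{eTop}
1\leq\|u^m_{j_m}\|\leq Y_{j_m}(u^m)\leq T^3,\qquad Y_{J_m}(u^m)\leq T^3(2T/\Lambda)^{J_m-j_m}.
\end{equation}
The upper bound for $\|e_m\|$ follows from (\ref{eCrude}) and (\ref{eSizes}). The component (\ref{eComponents}) in $\mathcal H'_{v_{j_m}}$ gives $\|e_m\|\geq e^{-o(M_m)}$. Since $(z-P)e_m=u^m_{J_m}$ and $\Lambda/(2T)\geq T$, we also obtain the second estimate in (\ref{eQuasi}).

\emph{Matching.} Let $\kappa_m=\eta_{j_m}(u^{m+1}_{j_m})$. Every index in $[j_m,J_{m+1}]$ is good for $u^{m+1}$, and $Z_{j_{m+1}}(u^{m+1})=1$. Lemma \ref{lCone} gives
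\[
1\leq|\kappa_m|\leq\Lambda^{2j_{m+1}}\leq e^{\chi M_m/2}.
\]
It also shows that $\kappa_m^{-1}u^{m+1}$ satisfies the second bound in (\ref{eTop}).

The difference $g=\kappa_m^{-1}u^{m+1}-u^m$ satisfies (\ref{eRec}) for $j<J_m$, and $Z_{j_m}(g)=0$. So $j_m$ is not good for $g$. By part (1) of Lemma \ref{lCone}, no index in $[j_m,J_m]$ is good for $g$. Part (2) then gives
\[
Y_{j_m}(g)\leq(2\Lambda T^{-2})^{J_m-j_m}Y_{J_m}(g)\leq2T^3(4/T)^{J_m-j_m}.
\]
By (\ref{eCrude}) and (\ref{eSizes}), we conclude that
\[
\|e_{m+1}-\kappa_me_m\|\leq e^{(3\chi/2-2+o(1))M_m}\leq e^{-M_m}.\qedhere
\]
\end{proof}

We now fix $\chi$ to be the absolute constant of Proposition \ref{pGlue} below. This fixes $C_1$, and hence $C_0$ and $n_0$.

\subsection{Proofs of Theorems \ref{tGrowth} and \ref{tDouble}}

Both statements are unchanged by taking adjoints, so we prove them for $\bar p$. By (\ref{eQuasi}),
\begin{equation}\label{eResLower}
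\|(z(s)-P|_{\mathcal H_{\leq N_m}})^{-1}\|\geq e^{M_m/2},\qquad s\in U_m.
\end{equation}
The sets $z(U_m)$ cover all large $z$ with $|\arg z|\leq1/n$, and $M_m$ is comparable to $|z|^{(d+2)/6}$ on $z(U_m)$. Part (1) of Theorem \ref{tGrowth} now follows from (\ref{eScale}) and $d+2>n/12$.

Since $P|_{\mathcal H_{\leq N_m}}$ is diagonalizable, the resolvent in (\ref{eResLower}) is the restriction of $\sum_\lambda(z-\lambda)^{-1}\Pi_\lambda$. The sum runs over $\BigO(\nu_m^{d+2})$ eigenvalues, each with $|z-\lambda|\geq1$ and $|\lambda|\leq C\nu_m^6$. For large $m$, one of them has $\|\Pi_\lambda\|\geq e^{M_m/3}$. Taking the largest $m$ with $C\nu_m^6h^6\leq1$ proves part (2).

For Theorem \ref{tDouble}, (\ref{eScale}) reduces us to the resolvent of $P+h^{-5}(x^2+D_x^2)$ at $h^{-6}z$. We may assume that this point is not in the spectrum. The new term only adds $h^{-5}(8\nu+\BigO(1))$ to $\mathcal E_v$ and $\mathcal E'_v$. Let $\rho>0$ solve
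\[
8\rho+(8^6+\eps\zeta_0)\rho^6=z_0.
\]
If $z$ is close to $z_0$, $h\nu(v)$ is close to $\rho$, and $h$ is small, then $\zeta_v,\zeta'_v\in\Omega$. By (\ref{eJ}), there is thus a window $[j_0,J]=[J(N'),J(N)]$ at scale $\rho/h$ with $J-j_0\geq ch^{-d-1}$. For the source $\psi^{(J)}$, Lemma \ref{lCone} gives
\[
\|u_{j_0}\|\geq T^{-3}(\Lambda/2T)^{J-j_0}\|u_J\|\geq\exp(c'h^{-d-2})\|u_J\|.
\]
The theorem follows from (\ref{eComponents}) and Remark \ref{rNorms}.

\section{From matching quasimodes to incompleteness}\label{sGlue}

A large resolvent does not by itself contradict completeness, as the quadratic case shows. The additional information we have is (\ref{eMatch}): the quasimodes fit together much more accurately than their norms vary. This allows us to remove all the errors by a Cauchy integral.

\subsection{A gluing argument}

\begin{proposition}\label{pGlue}
There is an absolute constant $\chi\in(0,\frac12)$ with the following property. Let $P$ be a closed operator with compact resolvent on a Hilbert space. Let $z(s)=z_*e^{s/\rho}$ and $M_m=Ae^m$, where $z_*,A>0$ and $\rho\geq2$. Suppose that, for $m\geq m_0$, there are holomorphic functions $e_m:U_m\to\mathcal D(P)$ and $\kappa_m:U_m\cap U_{m+1}\to\C\setminus\{0\}$ which satisfy (\ref{eQuasi}) and (\ref{eMatch}). Then there is $\varphi\neq0$ for which $(P-\lambda)^{-1}\varphi$ extends to an entire function of $\lambda$.
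\end{proposition}

\begin{proof}
In this proof $C$ denotes absolute constants. Let
\[
R_m=\{m-1\leq\Re s\leq m,\ |\Im s|\leq\pi\},\qquad I_m=R_m\cap R_{m+1},
\]
with $I_m$ oriented upward. The map $z(s)$ is injective on the union of the $R_m$.

We first remove the factors $\kappa_m$. Choose the logarithm with $|\Im\log\kappa_m(m)|\leq\pi$. After increasing $m_0$, the Borel-Carath\'eodory inequality gives $|\log\kappa_m|\leq C\chi M_m$ on $\{|s-m|\leq8\}$. Define
\[
\Theta(s)=\sum_{m\geq m_0}\frac1{2\pi i}\int_{m-6i}^{m+6i}\frac{e^{-(s'-s)^2}\log\kappa_m(s')}{s'-s}\,ds'.
\]
The Gaussian factor makes the series converge. Bending the two nearest contours away from $R_m$, we see that $\Theta$ extends from the interior of $R_m$ to a function $\Theta_m$ holomorphic near $R_m$, with $|\Theta_m|\leq C\chi M_m$. By the jump formula, $\Theta_m-\Theta_{m+1}=\log\kappa_m$ on $I_m$.

On $R_m$, put
\[
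\tilde e_m(s)=\exp\big(\tfrac12Ae^s+\Theta_m(s)\big)e_m(s).
\]
We have $|Ae^s|\leq M_m$ on $R_m$, and $Ae^s\leq-M_m/e$ on its horizontal sides. On $I_m$,
\[
\tilde e_{m+1}-\tilde e_m=\exp(\tfrac12Ae^s+\Theta_{m+1})(e_{m+1}-\kappa_me_m).
\]
If $\chi$ is small enough, it follows that each of the quantities
\begin{equation}\label{eSmall}
\begin{gathered}
\|(P-z)\tilde e_m\|\text{ on }R_m,\qquad\|\tilde e_{m+1}-\tilde e_m\|\text{ on }I_m,\\
\|\tilde e_m\|\text{ on the horizontal sides of }R_m
\end{gathered}
\end{equation}
is at most $e^{-M_m/10}$, while
\begin{equation}\label{eLarge}
\|\tilde e_m(m-\tfrac12)\|\geq e^{M_m/10}.
\end{equation}

For $\lambda\notin z(I_m)$, define
\[
\mathcal F_m(\lambda)=\frac1{2\pi i}\int_{I_m}\frac{\tilde e_m(s)}{z(s)-\lambda}\,dz(s),\qquad\varphi_m=\frac1{2\pi i}\int_{I_m}\tilde e_m(s)\,dz(s).
\]
Apply Cauchy's theorem on $R_m$ and use (\ref{eSmall}). We find, with $c>0$, that
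\begin{equation}\label{eTelescope}
\varphi_m-\varphi_{m-1}=\BigO(e^{-cM_m}),\qquad\mathcal F_m(\lambda)-\mathcal F_{m-1}(\lambda)=\BigO(e^{-cM_m}),
\end{equation}
uniformly for $\lambda$ at distance at least $1$ from $z(R_m)$. So $\varphi_m$ converges to a vector $\varphi$, and $\mathcal F_m$ converges locally uniformly to an entire function $\mathcal F$. By (\ref{eSmall}),
\[
(P-\lambda)\mathcal F_m(\lambda)-\varphi_m=\frac1{2\pi i}\int_{I_m}\frac{(P-z)\tilde e_m}{z-\lambda}\,dz\longrightarrow0.
\]
Since $P$ is closed, $(P-\lambda)\mathcal F(\lambda)=\varphi$ for all $\lambda\in\C$.

It remains to show that $\mathcal F$ is not identically zero, since this forces $\varphi\neq0$. Let $\lambda=z(k-\frac12)$ with $k$ large. This point is at distance at least $1$ from every $z(\partial R_m)$. Hence the second estimate in (\ref{eTelescope}) holds for all $m\neq k$. For $m=k$, it holds after adding the residue $\tilde e_k(k-\frac12)$ to the right-hand side. Summing over $m$ gives
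\[
\mathcal F(z(k-\tfrac12))=\tilde e_k(k-\tfrac12)+\BigO(1),
\]
which is unbounded by (\ref{eLarge}).
\end{proof}

\subsection{Proof of Theorem \ref{tIncomplete}}

Let $P$ be given by (\ref{eSymbol}), with $d\geq\max(d_0,10)$. Let $\mathcal Z$ be the intersection of the kernels of all the Riesz projections of $P$. Since $p^w(x,D_x)=P^*$, the space $\mathcal Z$ is the orthogonal complement of the span of the generalized eigenfunctions of $p^w(x,D_x)$.

Propositions \ref{pQuasi} and \ref{pGlue} provide $\varphi\neq0$ for which $(P-\lambda)^{-1}\varphi$ is entire. Every Riesz projection annihilates $\varphi$, so $\mathcal Z\neq\{0\}$.

The space $\mathcal Z$ is invariant under the resolvent and the semigroup of $P$, and it contains no eigenvector of $P$. It therefore has no nonzero finite-dimensional subspace invariant under the resolvent. In particular, $\mathcal Z$ is infinite-dimensional. For the same reason, the compact operator $e^{-P}|_{\mathcal Z}$ has no nonzero eigenvalue, so its spectral radius is zero. This means that $\|e^{-tP}|_{\mathcal Z}\|=\BigO_L(e^{-Lt})$ for every $L$, and the proof is complete.

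\end{document}
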